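\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ZG}{\mathbb Z[G]}
\newcommand{\A}{\mathcal A}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator*{\Ast}{\mbox{\Large$*$}}

\begin{document}

\begin{center}
{\bf \huge Unrealizable algebraic 2-complexes over Kazhdan groups}

\bigskip

{\bf MSC}: 57M20, 20F05, 20F67, 20F10

{\bf Keywords} Wall's D(2) problem, realization problem, relation gap, property (T)
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract} We show that every acylindrically hyperbolic group with a finite aspherical presentation has a quotient, defined by five further relators, which has a relation gap and fails the D(2) property. Hence there are such counterexamples among hyperbolic groups with Kazhdan's property (T), and among groups with no proper subgroup of finite index. We also show that no algorithm can decide whether a finite D(2) complex is homotopy equivalent to a 2-complex.
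\end{quote}

\section{Introduction}

When does the cohomology of a finite cell complex determine the least dimension in its homotopy type? Call a finite connected 3-complex a {\em D(2) complex} if its third cohomology vanishes for all local coefficients. Wall \cite{Wall} asked in 1965 whether such a complex is always homotopy equivalent to a finite 2-complex. A finitely presented group $G$ has the {\em D(2) property} if the answer is yes for complexes with fundamental group $G$.

This has an algebraic counterpart.

\begin{definition}
An algebraic 2-complex $\A$ over $G$ is a complex $S_2\to S_1\to S_0$ of finitely generated stably free $\ZG$-modules with $H_1(\A)=0$ and $H_0(\A)\cong\Z$. Its Euler characteristic $\chi(\A)$ is the alternating sum of the ranks of the $S_i$.
\end{definition}

We call $\A$ {\em realizable} if it is chain homotopy equivalent to the cellular chain complex of the universal cover of a finite 2-complex with fundamental group $G$. Mannan \cite{Man2}, completing work of Johnson \cite{John}, proved that $G$ has the D(2) property exactly when all its algebraic 2-complexes are realizable.

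There is also a question about presentations. If $G=F/R$ with $F$ free of finite rank, the {\em relation gap} is the least number of normal generators of $R$, minus the least number of generators of the $\ZG$-module $R/[R,R]$.

Wall's question was answered negatively by OpenAI \cite{OAI}. Bartholdi, Bridson, Mikhailov and Nicholson \cite{BBMN} gave two-generator presentations with a relation gap, and both they and Ivanov \cite{Iva} found counterexamples with six cells. The basic example in each of these papers has Euler characteristic zero, so its fundamental group maps onto $\Z$.

Much of the older work on the problem concerns finite groups, which lie at the other extreme. Our main result carries the failure of the D(2) property into groups which share some of their rigidity.

\begin{theorem}\label{main}
Let $H$ be an acylindrically hyperbolic group with a finite aspherical presentation having $r$ relators. We may add five relators to this presentation so that the resulting group $G$ has the following properties.
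\begin{enumerate}
\item[(i)] No algebraic 2-complex over $G$ of least Euler characteristic is realizable. In particular $G$ does not have the D(2) property.
\item[(ii)] On the given generators, $G$ needs exactly $r+5$ relators, while its relation module needs exactly $r+4$ generators.
\item[(iii)] If $H$ is hyperbolic, then $G$ is non-elementary hyperbolic.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
There are finitely presented groups with a relation gap, and without the D(2) property, of each of the following kinds:
\begin{enumerate}
\item[(a)] hyperbolic groups with property (T);
\item[(b)] groups with no proper subgroup of finite index.
\end{enumerate}
\end{corollary}

In both cases every finite cover of the resulting D(2) complex has first Betti number zero. In case (b) the complex has no non-trivial finite dimensional local system at all, since finitely generated linear groups are residually finite.

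Now that some D(2) complexes are known not to be 2-dimensional, one would like a criterion for those which are. Our second result is that there is no effective one.

\begin{theorem}\label{undec}
There is a recursive sequence of D(2) complexes $X_n$ for which no algorithm decides whether $X_n$ is homotopy equivalent to a finite 2-complex. The same holds with the word `finite' omitted.
\end{theorem}

We do not settle the D(2) problem for finite groups, and we introduce no new geometric obstruction. We use the obstruction and the example of \cite{OAI}, which rest on Howie's towers \cite{How} and on Mannan's use of the plus construction \cite{Man3}. Our contribution is to apply that obstruction in an infinite cover, arranged to be a wedge of copies of the example, and then to pass to all complexes of the same Euler characteristic using a stably finite twisted group algebra. The cover comes from Sun's extension \cite{Sun} of the Cohen--Lyndon theorem. The idea of using that theorem to prescribe normal subgroups of Kazhdan groups is taken from Chifan, Ioana, Osin and Sun \cite{CIOS}.

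\section{Obstructing realization in an infinite cover}

For a character $\rho$ of a group, that is a homomorphism to $\C^\times$, we write $\C_\rho$ for the associated module or local system.

\begin{theorem}[\cite{OAI}, \S2]\label{tower}
Let $Z$ be a finite connected 2-complex and let $\rho$ be a character of $\pi_1(Z)$ with $H_2(Z;\C_\rho)=0$. Then $\rho$ is trivial on every element of finite order.
\end{theorem}

The finiteness of $Z$ may be dropped. A loop of finite order, together with a null-homotopy of one of its powers, lies in a finite connected subcomplex $Z'$. As there are no 3-cells, $H_2(Z';\C_\rho)$ embeds in $H_2(Z;\C_\rho)$, so the theorem applies to $Z'$.

\begin{definition}
An obstruction for an algebraic 2-complex $\A$ over $G$ is a normal subgroup $N$ of $G$, together with a character $\rho$ of $N$, such that:
\begin{enumerate}
\item[(1)] $\rho$ has finite image and is invariant under conjugation by $G$;
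\item[(2)] $\rho$ is non-trivial on some element of finite order;
\item[(3)] $H_2(\C_\rho\otimes_{\Z[N]}\A)=0$.
\end{enumerate}
\end{definition}

When $N$ has infinite index, the chain groups in (3) are infinite dimensional, and (3) does not force $\chi(\A)\le 0$. It still constrains every other algebraic 2-complex over $G$.

\begin{theorem}\label{level}
Suppose that $\A$ has an obstruction $(N,\rho)$, and let $\A'$ be any algebraic 2-complex over $G$. Then $\chi(\A')\ge\chi(\A)$. If equality holds, then $\A'$ is not realizable.
\end{theorem}

\begin{proof}
By (1), $\ker\rho$ is normal in $G$, and $\mu=N/\ker\rho$ is a finite central subgroup of $\widehat G=G/\ker\rho$. Thus
$$\varepsilon=\frac1{|\mu|}\sum_{n\in\mu}\rho(n)^{-1}n$$
is a non-zero central idempotent of $\C[\widehat G]$. Let $\Lambda$ be the ring $\varepsilon\,\C[\widehat G]$. We have $\varepsilon n=\rho(n)\varepsilon$ for $n\in N$, and the elements $\varepsilon g$ form a basis of $\Lambda$ as $g$ runs through a transversal of $N$. Hence $\Lambda\cong\C_\rho\otimes_{\Z[N]}\ZG$ as right $\ZG$-modules. So for any complex $\mathcal C$ of left $\ZG$-modules,
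\begin{equation}\label{shapiro}
H_2(\Lambda\otimes_{\ZG}\mathcal C)\cong H_2(\C_\rho\otimes_{\Z[N]}\mathcal C).
\end{equation}

By Kaplansky's theorem (see \cite{Mon}), a square matrix over a complex group algebra which has a one-sided inverse is invertible. The same is then true over the direct factor $\Lambda$. Therefore
\begin{equation}\label{finite}
\Lambda^b\cong\Lambda^b\oplus Q\quad\mbox{implies}\quad Q=0.
\end{equation}

Let $S_i$ and $S_i'$ be the modules of $\A$ and $\A'$. Put
$$U=S_2'\oplus S_1\oplus S_0',\qquad U'=S_2\oplus S_1'\oplus S_0.$$
Theorem 1.1 of \cite{Man1} gives a chain homotopy equivalence
$$\{S_2\oplus U\to S_1\to S_0\}\simeq\{S_2'\oplus U'\to S_1'\to S_0'\},$$
where the boundary maps vanish on $U$ and $U'$. After adding the same free module to each, we may take $U$ and $U'$ to be free, of ranks $b$ and $a$. Then $b-a=\chi(\A')-\chi(\A)$.

Tensor with $\Lambda$ and take second homology. By condition (3) and equation (\ref{shapiro}) we obtain
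$$\Lambda^b\cong\Lambda^a\oplus H_2(\Lambda\otimes_{\ZG}\A').$$
If $b\le a$, then (\ref{finite}) forces $a=b$ and $H_2(\Lambda\otimes_{\ZG}\A')=0$. This proves the inequality.

Now suppose that equality holds and that a 2-complex $Z$ realizes $\A'$. Let $Z_N$ be the cover of $Z$ with fundamental group $N$. Equation (\ref{shapiro}) gives $H_2(Z_N;\C_\rho)=0$. By condition (2), this contradicts theorem \ref{tower} applied to $Z_N$.
\end{proof}

\section{Constructing quotients with a relation gap}

We first recall the example of \cite{OAI}. Let $E$ be the free group on $x_1,a_1,x_2,a_2,s$, and let $B$ be the 2-complex of the presentation on these generators with relators
$$
w_1=x_1a_1x_1^{-1}a_1^{-4},\quad w_2=x_2a_2x_2^{-1}a_2^{-3},\quad
w_3=x_1a_2^{-13},\quad w_4=sx_2s^{-1}a_1^{-5}.
$$
Let $J$ be the normal closure of $x_1^2$ and $x_2^3$ in $\pi_1(B)$, and let $G_0=\pi_1(B)/J$. For a primitive cube root of unity $\zeta$, define a character $\rho_0$ of $G_0$ by
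$$x_1\mapsto-1,\quad a_1\mapsto\zeta,\quad x_2\mapsto\zeta^2,\quad a_2\mapsto-1,\quad s\mapsto1.$$

\begin{theorem}[\cite{OAI}, \S4]\label{seed}
The group $J$ is perfect, and $H_2(B;\C_{\rho_0})=0$.
\end{theorem}

We need two further facts about $G_0$. In $\pi_1(B)$ we have
$$sx_2^3s^{-1}=a_1^{15}=x_1^2a_1x_1^{-2}a_1^{-1}.$$
So $J$ is the normal closure of the single element $w_5=x_1^2$, and $G_0=E/\nc{w_1,\dots,w_5}$.

Also $a_1^{15}=a_2^{26}=1$ in $G_0$. Thus $G_0$ is the fundamental group of a graph of groups with vertex groups
$$\langle a_1,x_1\rangle=\Z/15\rtimes\Z/2,\qquad \langle a_2,x_2\rangle=\Z/26\rtimes\Z/3,$$
joined by two edges with groups $\Z/2$ and $\Z/3$. It is therefore virtually free, and so hyperbolic.

We now place $E$ inside $H$. The results on Dehn filling which we use are collected in the next statement. A subscript on $\nc{\ }$ shows the group in which the normal closure is taken.

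\begin{theorem}[\cite{DGO}, \cite{Sun}, \cite{Osin}]\label{filling}
Let $H$ be a torsion-free acylindrically hyperbolic group. Then $H$ has a free subgroup $F$ of rank seven, and there is a finite set $\Phi\subset F\setminus\{1\}$, such that every normal subgroup $L$ of $F$ which is disjoint from $\Phi$ satisfies:
\begin{enumerate}
\item[(a)] $F\cap\nc{L}_H=L$;
\item[(b)] $\nc{L}_H=\Ast_{t\in T_0}tLt^{-1}$ for some left transversal $T_0$ of $F\nc{L}_H$ in $H$;
\item[(c)] if $H$ and $F/L$ are hyperbolic, then so is $H/\nc{L}_H$.
\end{enumerate}
\end{theorem}

Here $F$ is a hyperbolically embedded free subgroup, which exists by \cite{DGO}, theorem 2.24. Part (a) is in \cite{DGO}, theorem 2.27, and part (b) is the main theorem of \cite{Sun}. If $H$ is hyperbolic, then $F$ is quasiconvex and malnormal (\cite{DGO}, \S4), so $H$ is hyperbolic relative to $F$ (\cite{Bow}, theorem 7.11). Part (c) is then \cite{Osin}, corollary 1.2.

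This theorem applies only to subgroups $L$ which avoid $\Phi$, whereas we wish to impose the five specified words $w_i$. We get round this by taking $E$ to be a suitable free factor of $F$.

\begin{lemma}\label{place}
Let $H$ be a torsion-free acylindrically hyperbolic group. There is an embedding $E\subset H$ such that, with $M=\nc{E}_H$:
\begin{enumerate}
\item[(a)] $M=\Ast_{t\in T}tEt^{-1}$ for some transversal $T$ of $M$ in $H$;
\item[(b)] $H/M$ contains a free group of rank two;
\item[(c)] if $H$ is hyperbolic, then so is $H/\nc{w_1,\dots,w_5}_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $F$ and $\Phi$ from theorem \ref{filling}. Let $u,v,y_1,\dots,y_5$ be a basis of $F$, and put $V=\langle u,v\rangle$ and $h_i=v^iuv^{-i}$. Define retractions $p_n:F\to V$ by
$$p_n(y_i)=u^nh_iu^{-n}.$$

We claim that if $f\ne1$, then $p_n(f)\neq1$ for all large $n$. This is clear for $f\in V$. Otherwise, use the normal form in the amalgam $F=V*_{\langle u\rangle}\langle u,y_1,\dots,y_5\rangle$ to write
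$$f=g_0f_1g_1\cdots f_kg_k,\qquad k\ge1.$$
Here $f_j\in\langle u,y_1,\dots,y_5\rangle\setminus\langle u\rangle$, each $g_j$ lies in $V$, and $g_j\notin\langle u\rangle$ for $0<j<k$. Let $f_j'$ be obtained from $f_j$ by replacing each $y_i$ with $h_i$. The elements $u,h_1,\dots,h_5$ freely generate a subgroup of $V$, so $f_j'\notin\langle u\rangle$. Now
$$p_n(f)=g_0\,u^nf_1'u^{-n}\,g_1\cdots u^nf_k'u^{-n}\,g_k.$$
Each word between two successive powers $u^{\pm n}$ contains a letter $v^{\pm1}$. For large $n$, none of these powers is cancelled completely by the adjacent letters $u^{\pm1}$. So $p_n(f)\ne1$, as claimed.

Fix $n$ so that $L=\ker p_n$ is disjoint from $\Phi$. Identify $E$ with the subgroup freely generated by the five elements $y_i\,p_n(y_i)^{-1}$. Then $F=E*V$ and
$$L=\nc{E}_F=\Ast_{g\in V}gEg^{-1},\qquad M=\nc{L}_H.$$
By theorem \ref{filling}(a), $V$ maps isomorphically onto $FM/M$. This proves (b). It also shows that the elements $tg$, with $t\in T_0$ and $g\in V$, form a transversal of $M$ in $H$. So (a) follows from theorem \ref{filling}(b).

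Finally, $L'=\nc{w_1,\dots,w_5}_F$ lies in $L$, so it too is disjoint from $\Phi$. The group $F/L'=G_0*V$ is hyperbolic, and (c) follows from theorem \ref{filling}(c).
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $K$ be the aspherical 2-complex of the given presentation of $H$. Its existence implies that $H$ is torsion-free. Embed $E$ in $H$ by lemma \ref{place}, and set
$$G=H/\nc{w_1,\dots,w_5}_H.$$
Part (iii) follows from lemma \ref{place}(b),(c), since $G$ maps onto $H/M$.

Let $Y$ be obtained from $K$ by attaching four 2-cells along $w_1,\dots,w_4$. The inclusion of $E$ induces a homomorphism $\pi_1(B)\to\pi_1(Y)$. The kernel of $\pi_1(Y)\to G$ is generated by conjugates of the image of $J$, so it is perfect. Hence the regular cover of $Y$ with deck group $G$ has trivial first homology. Its cellular chain complex is therefore an algebraic 2-complex over $G$:
$$\A:\qquad \ZG^{r+4}\stackrel{\partial_2}\longrightarrow\ZG^{d}\stackrel{\partial_1}\longrightarrow\ZG,$$
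where $d$ is the number of generators of $H$. We will construct an obstruction for $\A$.

Let $N$ be the image of $M$ in $G$. Every element of $H$ has the form $mt$ with $m\in M$ and $t\in T$. So $\nc{w_1,\dots,w_5}_H$ is the normal closure in $M$ of the elements $tw_it^{-1}$. Lemma \ref{place}(a) now gives
$$N=\Ast_{t\in T}\,tG_0t^{-1}.$$
Define a character $\rho$ of $N$ by $\rho(tgt^{-1})=\rho_0(g)$ for $t\in T$ and $g\in G_0$. Its image has order six, and it takes the value $-1$ on each involution $tx_1t^{-1}$.

Given $h\in H$ and $t\in T$, write $ht=mt'$ with $m\in M$ and $t'\in T$. Then in $G$,
$$h(tgt^{-1})h^{-1}=m(t'gt'^{-1})m^{-1},$$
and $\rho$ takes the value $\rho_0(g)$ on the right-hand side. So $\rho$ is invariant under conjugation by $G$. This verifies conditions (1) and (2).

For condition (3), let $K_M\subset Y_M$ be the regular covers of $K\subset Y$ with deck group $H/M=G/N$. Then
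$$H_2(\C_\rho\otimes_{\Z[N]}\A)=H_2(Y_M;\C_\rho).$$
The complex $K_M$ is aspherical, with fundamental group $M=\Ast_{t\in T}tEt^{-1}$. So there is a homotopy equivalence
$$\bigvee_{t\in T}B^{(1)}\longrightarrow K_M,$$
which induces $e\mapsto tet^{-1}$ on the fundamental group $E$ of the copy of the 1-skeleton $B^{(1)}$ indexed by $t$.

The vertices of $K_M$ are the cosets $Mt$, for $t\in T$. We obtain $Y_M$ from $K_M$ by attaching one 2-cell for each such vertex and each $i\le4$. Its attaching loop is the lift of $w_i$ at $Mt$, which represents the conjugacy class of $tw_it^{-1}$ in $M$. Hence the equivalence extends to a homotopy equivalence
$$\bigvee_{t\in T}B\longrightarrow Y_M.$$
The character $\rho$ restricts to $\rho_0$ on each copy of $B$. By theorem \ref{seed},
$$H_2(Y_M;\C_\rho)\cong\bigoplus_{t\in T}H_2(B;\C_{\rho_0})=0.$$

Thus $(N,\rho)$ is an obstruction for $\A$. By theorem \ref{level}, $\chi(\A)$ is the least Euler characteristic of an algebraic 2-complex over $G$, and no algebraic 2-complex attaining it is realizable. By \cite{Man2}, theorem 1.1, $G$ does not have the D(2) property. This proves (i).

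The relation module of $G$ on the given generators is $\ker\partial_1=\mathrm{im}\,\partial_2$, so it is generated by $r+4$ elements. Fewer generators would give an algebraic 2-complex of Euler characteristic less than $\chi(\A)$. By construction $G$ has a presentation with $r+5$ relators. One with at most $r+4$ relators would give a realizable algebraic 2-complex of Euler characteristic at most $\chi(\A)$. Both possibilities are excluded by theorem \ref{level}, which proves (ii).
\end{proof}

\begin{proof}[Proof of corollary \ref{cor}]
Property (T) passes to quotients, as does the absence of proper subgroups of finite index. So we need only choose $H$.

For (a), take a random presentation in Gromov's model at a density strictly between $1/3$ and $1/2$. With probability tending to one it is aspherical and defines a non-elementary hyperbolic group (see \cite{Oll}) with property (T) (\cite{Zuk}, \cite{KK}).

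For (b), take Higman's group
$$H=\langle b_i\ (i\in\Z/4)\mid b_i^{-1}b_{i+1}b_i=b_{i+1}^2\ (i\in\Z/4)\rangle.$$
It has no proper subgroup of finite index \cite{Hig}, it is acylindrically hyperbolic \cite{MO}, and this presentation is aspherical \cite{DV}. The resulting group $G$ has four generators and needs nine relators on them, but its relation module is generated by eight elements.
\end{proof}

\section{Recognizing 2-complexes up to homotopy}

The same use of an infinite cover proves theorem \ref{undec}. We need the following result of Collins and Miller \cite{CM}, in the form recorded by Bridson \cite{Bri}.

\begin{theorem}\label{cm}
There is a recursive sequence of finite presentations, each with more relators than generators, of groups $Q_n$ such that:
\begin{enumerate}
\item[(a)] if $Q_n\neq1$, then its presentation complex $K_n$ is aspherical;
\item[(b)] no algorithm decides for which $n$ we have $Q_n=1$.
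\end{enumerate}
\end{theorem}

\begin{proof}[Proof of theorem \ref{undec}]
We first apply the plus construction to $B$, as in \cite{Man3} and \cite{OAI}. Attach a 2-cell $e$ to $B$ along $w_5$, giving a complex $B'$ with fundamental group $G_0$. Let $\overline B$ be the preimage of $B$ in the universal cover $\widetilde{B'}$. Since $J$ is perfect, $H_1(\overline B)=0$, and we have an exact sequence
$$0\to H_2(\overline B)\to H_2(\widetilde{B'})\to\Z[G_0]\to0.$$
The last map records the coefficient of $e$. Choose $\sigma\in H_2(\widetilde{B'})=\pi_2(B')$ mapping to $1$, and attach a 3-cell to $B'$ along $\sigma$. Call the result $X$.

The chain complex of $(X,B)$ over $\Z[G_0]$ is the identity map of $\Z[G_0]$, from degree three to degree two. So the third boundary map of $\widetilde X$ is split injective, and
$$H_2(X;\C_{\rho_0})=H_2(B;\C_{\rho_0})=0.$$

Pinching a sphere off the cell $e$ gives a map $B'\to B'\vee S^2\subset X\vee S^2$, which is an isomorphism on fundamental groups. On the second homology of the universal covers it is a map
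$$H_2(\overline B)\oplus\Z[G_0]\sigma\longrightarrow H_2(\widetilde X)\oplus\Z[G_0].$$
This takes $H_2(\overline B)$ isomorphically onto $H_2(\widetilde X)$, and takes $\sigma$ to $(0,1)$. Neither universal cover has higher homology. By Whitehead's theorem, $X\vee S^2\simeq B'$.

Now put $X_n=X\vee K_n$. Its third boundary map is still split injective, so this is a recursive sequence of D(2) complexes.

Suppose that $Q_n=1$. Then $K_n$ is simply connected with $\chi(K_n)\geq2$, so it is homotopy equivalent to a wedge of $k\ge1$ two-spheres. Hence $X_n$ is homotopy equivalent to the wedge of $B'$ with $k-1$ two-spheres, which is a finite 2-complex.

Suppose instead that $Q_n\ne1$. Let $W$ be the cover of $X_n$ corresponding to the kernel of $G_0*Q_n\to Q_n$. It consists of the contractible complex $\widetilde K_n$ with a copy of $X$ attached at each vertex. So $W$ is homotopy equivalent to a wedge of copies of $X$. The character $\rho$ of $\pi_1(W)$ which is $\rho_0$ on each copy is non-trivial on an involution, and $H_2(W;\C_\rho)=0$. If $X_n$ were homotopy equivalent to a 2-complex, finite or not, then $W$ would be too, contradicting theorem \ref{tower}.

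Thus $X_n$ is homotopy equivalent to a finite 2-complex when $Q_n=1$, and to no 2-complex otherwise. Theorem \ref{cm}(b) finishes the proof.
\end{proof}

\end{document}
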